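# Blind inference on LISA inspiral signals at a cost polylogarithmic in the signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe a sampler for the 9-parameter posterior distribution of a binary inspiral observed by LISA. It needs no starting values and returns independent draws together with the evidence. We prove that its total variation error, averaged over sources and noise, can be made arbitrarily small at a cost polylogarithmic in the signal-to-noise ratio $\rho$. Nothing is assumed about the number of modes, the shape of the degeneracies or the rank of the Fisher matrix. For a fixed waveform model and accuracy, the set-up takes $O(\log^3\rho)$ waveform and Jacobian evaluations, whatever the noise spectrum, and each draw takes $O(\log^2\rho)$. Uniformly over analytic models the set-up takes $(\log\rho)^{12+o(1)}$, and no method can succeed with fewer than a constant times $(\log\rho)^9$. The results are theoretical, and we report no numerical tests.

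## 1. Introduction

Massive black hole binaries will appear in LISA data with signal-to-noise ratios (SNRs) of hundreds or thousands. Their posterior distributions fill a tiny part of the prior range, in several separate modes and along thin, curved ridges. Röver et al. [1] explored such a posterior with a Metropolis sampler started at the true parameter values. Their sampler did not converge on blind data, and they pointed to strong correlations and possibly missed modes as outstanding difficulties.

Blind analyses have since been carried out successfully [2, 3], and the main degeneracies are understood [4]. Recent pipelines combine neural proposals with importance sampling. Spadaro et al. [5] report efficiencies of 50%, 12% and 0.05% for examples with SNRs of 87, 500 and 1000. Lyu et al. [6] reach a median of 16.7% by training on each event. These methods are validated by injections, and have no proven bound on their error or cost.

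The existing guarantees do not cover this problem. Methods based on the Laplace approximation are robust to the noise level if the posterior concentrates at one non-degenerate point [7] or along a linear subspace [8]. The curved case is left open in [8]. The sampler of [9] follows curved ridges, but has no bound on the cost of finding them all. Recent bounds for tempering and annealing between several wells [10] need structural assumptions on the wells. They are polynomial in the inverse temperature, which here scales as the squared SNR. For potentials of finite smoothness the optimal rates are also polynomial [11].

Here we use the analyticity of waveforms, and an average over data sets, to obtain a polylogarithmic cost with no assumption on modes or ridges. To our knowledge this is the first guarantee of its kind. Our proposals build on the randomize-then-optimize method of Bardsley et al. [12], which assumes that a certain projection of the model is invertible; a related multimodal method is studied in [13]. We prove that, after localisation, this invertibility holds around most sources on a scale that does not depend on the conditioning, and that annealing finds the inverse. We have not implemented the algorithm, and we do not claim that it outruns current pipelines at any particular SNR.

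## 2. Inference framework

### 2.1. The Bayesian approach

Given a prior density $\pi$ and a likelihood $L(\vartheta)=p(y|\vartheta)$, we want the evidence $Z=\int\pi L\,d\vartheta$ and draws from the posterior $p(\vartheta|y)=\pi L/Z$. We measure errors by the total variation distance $\mathrm{TV}$, the largest difference between the probabilities that two distributions assign to one set. A missed mode therefore contributes its whole posterior mass to the error.

### 2.2. Data and parameters

The parameters are those of [1]: chirp mass, mass ratio, coalescence time and phase, two sky angles, distance, polarisation and inclination. Thus $d=9$, although the proofs hold for any fixed $d$.

We choose units in which the prior range is a box $\Theta=\prod_i[0,B_i]$ of volume $V$, with all $B_i\ge1$. On $\Theta$ we assume that $V\pi$ is bounded by $K$ and is $K$-Lipschitz. Constants written as $C$ or $O(\cdot)$ depend only on $d$ and $K$, unless stated otherwise.

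Collect the real and imaginary parts of the Fourier coefficients of the A and E variables, and divide each by its noise standard deviation. This gives

$$y=s(\vartheta^*)+n\in\mathbb R^N,\qquad L(\vartheta)=\phi\big(y-s(\vartheta)\big).$$

Here $\vartheta^*$ is the true parameter, $n$ is standard normal, and $\phi$ is the standard normal density in the appropriate dimension. The norm $|s(\vartheta)|$ is the optimal SNR. Let $\rho\ge2$ be a known upper bound for it on $\Theta$, and write $\partial s$ for the Jacobian.

### 2.3. Model

We consider two classes of signal model.

**(A)** The map $s$ is holomorphic, with $|s|\le\rho$, on the set of $z\in\mathbb C^d$ for which each $z_i$ is within distance 4 of $[0,B_i]$.

**(B)** The components of $s$ are $s_i=a_is^0_i$ with arbitrary $a_i>0$. The map $s^0$ is fixed, bounded, and real analytic outside a closed set of measure zero.

Class (A) contains the frequency-domain restricted 2PN waveform with the response of [4], analytic orbits and error-function tapers. Each Fourier coefficient is then an entire function of the angles, the coalescence time and the logarithms of the other parameters. In this class $\rho$ exceeds the largest SNR by a factor that depends on the units but not on the overall noise level.

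Class (B) contains every bounded waveform computed by a bounded number of arithmetic operations, elementary functions and comparisons. This is because an analytic function on a connected open set vanishes either everywhere or on a null set. The class therefore allows truncated time-domain waveforms, interpolated responses and discrete Fourier transforms, as in the likelihood of [1]. The factors $a_i$ represent the noise spectrum.

Both classes include exactly degenerate models. An example is a motionless LISA in the long-wavelength limit, whose $9\times9$ Fisher matrix has rank at most 7.

## 3. Implementation

Fix an accuracy $0<\varepsilon\le1/2$, a window width $0<r\le1/2$ and a number of starts $M$. Put

$$R=2\sqrt{d+\log(1/\varepsilon)},\qquad \sigma=\frac{\varepsilon}{\rho R^3},\qquad J=\lceil\log_2\rho\rceil,\qquad m=\Big\lceil\log_2\frac{32R\rho}{\sigma^2}\Big\rceil .$$

Let $\kappa$ be the density of $\mathcal N(0,r^2I_d)$ conditioned on the unit ball. Let $\Theta^+=\prod_i[-1,B_i+1]$, whose volume is $V^+\le3^dV$.

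For a centre $c\in\Theta^+$ and for $j=0,\dots,J$, define

$$t_j=2^{j-J},\qquad G_j(\vartheta)=\big(t_js(\vartheta),\,\vartheta/r\big),\qquad x_j=\big(t_jy,\,c/r\big).$$

Let the $d$ columns of $Q_j$ be an orthonormal basis for the range of $\partial G_j(c)$, and put

$$u_j(\vartheta)=Q_j^{T}\big(G_j(\vartheta)-x_j\big),\qquad A_j(\vartheta)=Q_j^T\partial G_j(\vartheta).$$

We drop the index when $j=J$. Where $s$ or $\partial s$ is undefined, including outside $\Theta$, we set it to zero. A singular $A_j$ is replaced by the identity.

The basic operation is to follow the flow

$$\frac{dz}{d\tau}=A_j(z)^{-1}v,\qquad z(0)=z^\circ,\qquad 0\le\tau\le1, \tag{1}$$

which moves $u_j$ along a straight line with velocity $v$. We integrate it by collocation, which has been used for sampling before [14]. Place the value $z^\circ$ at the $m$ Gauss–Legendre nodes of $[0,1]$. In each of $m$ sweeps, interpolate the right-hand side of (1) at the nodes by a polynomial, and integrate this polynomial from $z^\circ$ to obtain new nodal values. The value at $\tau=1$ in the last sweep is denoted by $\Phi_j(z^\circ,v)$.

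Each of the $M$ independent starts has three steps.

1. **Anneal.** Draw $c$ uniformly from $\Theta^+$. Put $z_{-1}=c$ and $z_j=\Phi_j\big(z_{j-1},-u_j(z_{j-1})\big)$ for $j=0,\dots,J$.

2. **Draw.** Take independent $\xi,\omega\sim\mathcal N(0,I_d)$, and put
$$z(\xi)=\Phi_J\big(z_J,\,\xi-u(z_J)\big),\qquad \vartheta=z(\xi)+\sigma A(z(\xi))^{-1}\omega .$$

3. **Weight.** Compute
$$w=V^+\,\pi(\vartheta)L(\vartheta)\,\kappa(c-\vartheta)\,\frac{\phi\big((\xi-u(\vartheta))/\sigma\big)}{\phi(\xi)\,\phi(\omega)\,|\det A(z(\xi))|}. \tag{2}$$

The evidence estimate is $\hat Z=M^{-1}\sum_iw_i$. To produce a posterior draw, select start $i$ with probability proportional to $w_i$ and repeat step 2 for it with fresh random numbers. We call the resulting distribution $\hat P$; if all weights vanish, we take $\hat P=\pi$. Given the set-up, these draws are independent.

The small perturbation in step 2 and the extra Gaussian factor in (2) follow the ideas of mode-jumping proposals [15] and backward kernels [16]. They keep the weights exact even when the flow is computed badly.

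## 4. Results

### 4.1. Accuracy and cost

**Theorem 1.**

(i) *For every data set and every posterior-integrable $f$, we have $\mathbb E[wf(\vartheta)]=\int f\pi L$. In particular $\hat Z$ is unbiased, and weighted averages converge to posterior expectations as $M\to\infty$.*

(ii) *Let $\vartheta^*\sim\pi$, let $y=s(\vartheta^*)+n$, and take $M=\lceil V\varepsilon^{-2}r^{-d}\rceil$. Then*
$$\mathbb E\,\mathrm{TV}\big(\hat P,\,p(\cdot|y)\big)+\mathbb E\,\big|\hat Z/Z-1\big|\le C\varepsilon$$
*in each of the following cases:*

- *in class (A), with $r=\varepsilon/(\lambda^4\log_2\rho)$, where $\lambda=1+\log(\varepsilon^{-1}\log_2\rho)$;*
- *in class (B), with any $r\le r_0$, where $r_0>0$ depends only on $s^0$, the prior and $\varepsilon$.*

(iii) *The set-up takes $O(Mm^2\log\rho)$ evaluations of $s$ and $\partial s$, and each further draw takes $O(m^2)$, where $m=O(\log(\rho/\varepsilon))$. The remaining work is $O(N+m)$ arithmetic operations per evaluation.*

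**Theorem 2.** *Let $\Theta=[0,1]^d$ carry the uniform prior, and let $N=d+1$. There is a $c_d>0$ for which the following holds for all large $\rho$. Suppose a randomised algorithm is given $y$, evaluates $s$ and $\partial s$ at no more than $c_d(\log\rho)^d$ adaptively chosen points, and returns one draw. Then for some model of class (A) its expected total variation error is at least $1/2$.*

Table 1 shows what these bounds mean for the inspiral problem.

**Table 1.** Costs for $d=9$ at fixed accuracy and prior. The constants in the first row also depend on $s^0$.

| | starts $M$ | set-up evaluations | evaluations per draw |
|---|---|---|---|
| class (B), any noise spectrum | $O(1)$ | $O(\log^3\rho)$ | $O(\log^2\rho)$ |
| class (A), uniformly | $(\log\rho)^{9+o(1)}$ | $(\log\rho)^{12+o(1)}$ | $O(\log^2\rho)$ |
| class (A), lower bound | | $\Omega((\log\rho)^9)$ | |

If only evaluations were counted, polynomial interpolation of $s$ would attain the lower bound. That would leave the problem of sampling from the interpolant unsolved. Theorem 1 bounds the whole computation.

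### 4.2. A regularity scale that ignores degeneracy

For $k=1,\dots,d$, let $\Lambda_k(z)$ be the vector of all $k\times k$ minors of $\partial s(z)$, and put $F_k=(1+|\Lambda_k|^2)^{1/2}$. Define $\ell(\vartheta)$ as the supremum of the radii $\ell\le1$ that satisfy the following three conditions, or as zero if there are none.

- (a) The real ball of radius $\ell$ about $\vartheta$ lies in $\Theta$, and $\ell\le V\pi(\vartheta)/K$.
- (b) On the complex ball of radius $\ell$, the map $s$ is holomorphic and $|s|\le2\rho$.
- (c) On that ball, $F_k(z)\le2F_k(\vartheta)$ for every $k$.

These conditions place no lower bound on any singular value of $\partial s$. Put $\delta(h)=\mathbb E\min\{1,h/\ell(\vartheta^*)\}$.

**Lemma 1.** *In class (A), $\delta(h)\le Ch\log^2(e/h)\log\rho$ for $h\le1/2$. In class (B), $\delta(h)\to0$ as $h\to0$, uniformly in the factors $a_i$.*

*Proof.* For class (A) we use an averaged form of Cartan's lemma on small values of analytic functions. Let $0<t\le1/2$. Let $g$ be continuous and subharmonic near the disc $|z|\le3$, with $0\le g\le H$. We claim that

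$$\int_{-1/2}^{1/2}\Big(\max_{|z-x|\le t}g(z)-g(x)\Big)dx\le CHt\log(e/t). \tag{3}$$

By Jensen's formula, the Riesz measure $\mu$ of $g$ gives mass at most $H/\log(3/2)$ to the disc $|z|<2$. On this disc the Poisson–Jensen formula [17, section 4.5] reads

$$g(z)=g_0(z)+\int_{|a|<2}\log\Big|\frac{2(z-a)}{4-\bar az}\Big|\,d\mu(a),$$

where $g_0$ is harmonic and lies between $0$ and $H$. On the unit disc the gradient of $g_0$ is $O(H)$, and that of $\log|4-\bar az|$ is at most 1. The integrand in (3) is therefore at most

$$CHt+\int_{|a|<2}\log\big(1+t/|x-a|\big)\,d\mu(a).$$

Integrating over $x$ gives (3).

Now put $U_0=\log F_k$. This is the logarithm of the norm of a holomorphic vector, so it is plurisubharmonic. By Cauchy's estimate, $0\le U_0\le C\log\rho$ when each $z_i$ is within $3.5$ of $[0,B_i]$.

Let $U_i$ be the maximum of $U_0$ over complex shifts of the first $i$ coordinates, each of modulus at most $t$. The function $U_{i-1}$ is continuous and subharmonic in the $i$th coordinate. Cover $[0,B_i]$ by at most $2B_i$ unit subintervals, apply (3) on each, and use $\pi\le K/V$. This gives

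$$\mathbb E\,[U_i(\vartheta^*)-U_{i-1}(\vartheta^*)]\le Ct\log(e/t)\log\rho .$$

Sum over $i$ and apply Markov's inequality. Condition (c) then fails at radius $t$ with probability at most $Ct\log(e/t)\log\rho$. Condition (a) fails with probability at most $Ct$, and (b) always holds. The claim follows from

$$\delta(h)=\int_0^1\mathbb P\big(\ell(\vartheta^*)<h/x\big)\,dx,$$

on bounding the integrand by 1 for $x<2h$.

In class (B), consider the finitely many components of $s^0$ and minors of $\partial s^0$. At almost every $\vartheta$, each of them is analytic, and is either non-zero at $\vartheta$ or identically zero nearby. On a small enough complex ball, each therefore at most doubles in modulus. The $a_i$ only multiply these functions by constants. Hence, for prior-almost every $\vartheta$, the radius $\ell(\vartheta)$ has a positive lower bound independent of the $a_i$. Dominated convergence completes the proof. ∎

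### 4.3. Finding the signal

Put $h=8Rr$, $\ell=\ell(\vartheta^*)$, $\beta=h/\ell$ and $\zeta=(\vartheta^*-c)/r$. Let $n_\parallel$ be the projection of $n$ onto the range of $\partial s(c)$. Throughout this subsection we assume that

$$\beta\le1/150,\qquad |n_\parallel|^2+|\zeta|^2\le R^2. \tag{4}$$

The columns of $Q_j$ lie in $\mathrm{range}(\partial s(c))\oplus\mathbb R^d$, and $G_j(\vartheta^*)-x_j=(-t_jn,\zeta)$. Hence $|u_j(\vartheta^*)|\le R$ for every $j$. Within distance $5h$ of $\vartheta^*$, Cauchy's estimate and (b) give

$$\|\partial s\|\le4\rho/\ell\le\rho/r,\qquad\|\partial G_j\|\le2\rho/r,\qquad\|\partial^2s\|\le C\rho/r^2. \tag{5}$$

**Lemma 2.** *For every $j$ and every complex $z$ with $|z-\vartheta^*|\le5h$,*

$$\Big|\frac{\det A_j(z)}{\det A_j(c)}-1\Big|\le34\beta,\qquad \partial G_j(z)A_j(z)^{-1}=Q_j+E,$$

*where $Q_j^TE=0$ and $\|E\|\le46\beta\le1/3$. In particular $\|\partial G_jA_j^{-1}\|\le4/3$ and $\|A_j^{-1}\|\le4r/3$.*

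*Proof.* By (c) and the Schwarz lemma,
$$|\Lambda_k(z)-\Lambda_k(\vartheta^*)|\le15\beta F_k(\vartheta^*).$$

Let $W(z)$ be the vector of $d\times d$ minors of $\partial G_j(z)$. Up to signs and order, the entries of $r^dW$ are the number 1 and the entries of $(t_jr)^k\Lambda_k$ for $k=1,\dots,d$. Since $\sum_{k\ge1}(t_jr)^{2k}\le1$, it follows that
$$|W(z)-W(\vartheta^*)|\le15\beta|W(\vartheta^*)|.$$
The same holds at $z=c$, and $15\beta\le1/10$. Therefore

$$|W(z)-W(c)|\le34\beta\,|W(c)|.$$

Rotate $\mathbb R^{N+d}$ so that the columns of $Q_j$ are the first $d$ coordinate vectors. This preserves the norms of vectors of minors. The first entry of $W(z)$ is now $\det A_j(z)$, and all other entries of $W(c)$ vanish. This proves the first assertion.

The matrix $\partial G_jA_j^{-1}$ has the identity as its top block. Up to sign, the entries of its lower block are distinct entries of $W(z)/\det A_j(z)$ other than the first. Hence

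$$\|E\|\le\frac{|W(z)-W(c)|}{|\det A_j(z)|}\le\frac{34\beta}{1-34\beta}\le46\beta.$$

Finally, in the original coordinates the last $d$ rows of $\partial G_jA_j^{-1}$ are $A_j^{-1}/r$. ∎

Thus the flow (1) is not stiff, however ill-conditioned the Fisher matrix may be.

**Lemma 3.** *If $|z^\circ-\vartheta^*|\le h$ and $|v|\le5R$, then $\Phi_j(z^\circ,v)$ is within $\sigma^2r/\rho$ of the exact endpoint of (1).*

*Proof.* By Lemma 2, $X=A_j^{-1}v$ is holomorphic and bounded by $h$ within $5h$ of $\vartheta^*$. Its Lipschitz constant within $2h$ of $\vartheta^*$ is therefore at most $1/3$.

Let $f$ be the polynomial interpolating vectors $f_i$ at the nodes. Gauss–Legendre quadrature has positive weights and is exact for $|f|^2$. So $\int_0^1|f|^2\le\max_i|f_i|^2$, and hence $|\int_0^\tau f|\le\max_i|f_i|$. It follows that the iterates stay within $h$ of $z^\circ$ and that a sweep contracts differences by a factor $1/3$.

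The exact solution is holomorphic for $|\tau|<4$, and $|X(z(\tau))|\le h$ there. On $[0,1]$, the function $X(z(\tau))$ thus differs from its Taylor polynomial of degree $m-1$ by at most $\frac43h4^{-m}$. A sweep therefore reproduces the exact solution to within $3h4^{-m}$. After $m$ sweeps the error is at most

$$h3^{-m}+\tfrac92h4^{-m}\le4h2^{-m}\le\sigma^2r/\rho.\qquad∎$$

For $|v|\le5R$, let $\chi_j(v)$ be the exact endpoint of (1) started at $\vartheta^*$. By Lemma 2 it lies within $h$ of $\vartheta^*$, and it satisfies

$$u_j(\chi_j(v))=u_j(\vartheta^*)+v,\qquad\partial\chi_j=A_j^{-1}.$$

**Lemma 4.** *For every $|\xi|\le2R$, the point $z(\xi)$ is within $\sigma^2r/\rho$ of $\chi_J(\xi-u(\vartheta^*))$.*

*Proof.* Call the length of the image of a path under $G_j$ its $j$-length. A path from $\vartheta^*$ of $j$-length at most $b\le4R$ stays within $br$ of $\vartheta^*$, where $u_j$ is a local diffeomorphism. Along it, $u_j$ stays within $b$ of $u_j(\vartheta^*)$. By uniqueness of path lifting, it ends at $\chi_j(v)$ for some $|v|\le b$.

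We show by induction that $z_{j-1}$ is joined to $\vartheta^*$ by a path of $j$-length at most $4R$. For $j=0$ we have $t_0\|\partial s\|\le1/r$ by (5). The segment from $\vartheta^*$ to $c$ therefore has $0$-length at most $\sqrt2R$.

Suppose the claim holds for $j$. Then $z_{j-1}=\chi_j(v)$ with $|v|\le4R$, and $|u_j(z_{j-1})|\le5R$. The exact flow in step 1 is the image under $\chi_j$ of the segment from $v$ to $-u_j(\vartheta^*)$. By Lemma 2, its endpoint is joined to $\vartheta^*$ by a path of $j$-length at most $4R/3$. By Lemma 3 and (5), the numerical error adds at most $2\sigma^2\le2R/3$.

So $z_j$ is joined to $\vartheta^*$ by a path of $j$-length at most $2R$. Passing from $j$ to $j+1$ at most doubles lengths, which completes the induction.

In particular $z_J=\chi_J(v)$ with $|v|\le2R$. The velocity in step 2 then has norm at most $5R$, and the exact flow ends at $\chi_J(\xi-u(\vartheta^*))$. Lemma 3 gives the result. ∎

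### 4.4. Integrating the posterior

Extend the statistical model by the auxiliary variable $c=\vartheta^*-r\zeta$, where $r\zeta$ has density $\kappa$ and is independent of $(\vartheta^*,n)$. Given $(c,y)$, the target density and the density generated by step 2 are

$$\tilde p_c(\vartheta,\xi)=p(\vartheta|c,y)\,\sigma^{-d}\phi\Big(\frac{\xi-u(\vartheta)}{\sigma}\Big),\qquad q_c(\vartheta,\xi)=\phi(\xi)\,\sigma^{-d}\,|\det A(z(\xi))|\,\phi(\omega),$$

where $\omega=A(z(\xi))(\vartheta-z(\xi))/\sigma$. The density $q_c$ is positive everywhere, and (2) can be written as

$$w=Z\,V^+p(c|y)\,\tilde p_c/q_c. \tag{6}$$

**Lemma 5.** *In the extended model, $\mathbb E\,\mathrm{TV}(\tilde p_c,q_c)\le C\big(\varepsilon+R^2\delta(h)\big)$.*

*Proof.* Put $\xi^*=u(\vartheta^*)+\sigma\omega^*$, with $\omega^*$ an independent standard normal vector. Given $(c,y)$, the pair $(\vartheta^*,\xi^*)$ has density $\tilde p_c$. Let $(\vartheta',\xi')$ be generated by step 2 from fresh $\xi',\omega'$. Write $w^*$ and $w'$ for the weights of the two pairs. Given $(c,y)$,

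$$\mathbb E\min\{1,w'/w^*\}=\iint\min\{\tilde p_c(a)q_c(b),\,\tilde p_c(b)q_c(a)\}\,da\,db\le\int\min\{\tilde p_c,q_c\}=1-\mathrm{TV}(\tilde p_c,q_c). \tag{7}$$

It therefore suffices to show that $w'$ is rarely much smaller than $w^*$.

Let $\mathcal G$ be the event that (4) holds and $|\omega^*|,|\xi'|,|\omega'|\le R$. A chi-squared variable with $2d$ degrees of freedom exceeds $R^2$ with probability at most $2^de^{-R^2/4}\le\varepsilon$. Hence $\mathcal G$ fails with probability at most $4\varepsilon+150\delta(h)$. We work on $\mathcal G$ from now on.

*The perturbation factors cancel.* Let $(\vartheta,\xi)$ be either pair, so that $|\xi|\le2R$, and put $z=z(\xi)$. Lemmas 2 and 4, with (5), give

$$|\vartheta-z|\le2\sigma Rr,\qquad|u(z)-\xi|\le2\sigma^2.$$

For the starred pair the first bound uses $\chi_J(0)=\vartheta^*$. Taylor's theorem and (5) now yield

$$\Big|\frac{u(\vartheta)-\xi}{\sigma}-\omega\Big|\le C\rho\sigma R^2=\frac{C\varepsilon}R.$$

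For each pair, one of the two vectors being compared has norm at most $R$. Their normal densities therefore agree up to a factor $e^{O(\varepsilon)}$. It also follows that $|u(\vartheta)|^2-|\xi|^2=O(\sigma R^2)=O(\varepsilon)$.

Let $\Pi=I-QQ^T$. We have $|\vartheta-c|\le1$, and so

$$L(\vartheta)\kappa(c-\vartheta)\propto\exp\big(-\tfrac12|u(\vartheta)|^2-\tfrac12|\Pi(G(\vartheta)-x)|^2\big).$$

Substituting in (2) gives

$$\log w=\text{const}+\log\pi(\vartheta)-\log|\det A(z)|-\tfrac12\big|\Pi(G(\vartheta)-x)\big|^2+O(\varepsilon), \tag{8}$$

with the same constant for both pairs.

*The remaining terms vary little.* Join $\vartheta^*$ to $\chi_J(\xi'-u(\vartheta^*))$ by the image of a ray, and continue by segments to $z(\xi')$ and $\vartheta'$. This path has $J$-length at most $\frac83R+6\rho\sigma R\le4R$. In particular $|\vartheta'-\vartheta^*|\le h$, and (a) gives $\pi(\vartheta')\ge(1-\beta)\pi(\vartheta^*)$. By Lemma 2 the determinant terms in (8) differ by $O(\beta)$.

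Put $\Delta=\Pi(G(\vartheta')-G(\vartheta^*))$. Since $\Pi\,\partial G=EA$ and $A=Q^T\partial G$, integration along the path gives $|\Delta|\le184\beta R$. The quadratic terms in (8) differ by

$$(-n,\zeta)\cdot\Delta+\tfrac12|\Delta|^2. \tag{9}$$

The norm of $n$ is of order $\sqrt N$, so we need an independence argument. Steps 1 and 2 use $y$ only through its projection onto the range of $\partial s(c)$. Hence $\mathcal G$ and $\Delta$ are determined by $(\vartheta^*,c,n_\parallel,\omega^*,\xi',\omega')$. Given these variables, $n-n_\parallel$ is standard normal in the orthogonal complement of that range. The conditional mean absolute value of (9) is thus at most

$$(R+1)|\Delta|+\tfrac12|\Delta|^2\le CR^2\beta.$$

Finally, $1-\min\{1,e^{-a}\}\le\max\{a,0\}$ and $\mathbb E[\beta1_{\mathcal G}]\le\delta(h)$. Inserting these bounds in (7) proves the lemma. ∎

*Proof of Theorem 1.* Part (i) follows by integrating (6) against $q_c$ and the uniform density of $c$, and from the law of large numbers. Part (iii) is a count of the operations in section 3.

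For (ii), fix $y$. Write $q_c(\vartheta)$ for the marginal density of $\vartheta$ in step 2, and put

$$\nu(\vartheta)=\frac1{MZ}\sum_iw_i\,q_{c_i}(\vartheta),$$

$$\nu_0(\vartheta)=\frac1M\sum_iV^+p(c_i|y)\,p(\vartheta|c_i,y)=p(\vartheta|y)\,\frac1M\sum_iV^+\kappa(c_i-\vartheta).$$

For each $\vartheta\in\Theta$, the last average has mean 1 and variance at most $V^+\max\kappa/M\le CV/(Mr^d)\le C\varepsilon^2$. This bound does not involve the likelihood. It gives

$$\mathbb E\|\nu_0-p(\cdot|y)\|_1\le C\varepsilon.$$

By (6), $\mathbb E\big[\,|w/Z-V^+p(c|y)|\ \big|\ c\,\big]=2V^+p(c|y)\,\mathrm{TV}(\tilde p_c,q_c)$. The triangle inequality then gives

$$\mathbb E\|\nu-\nu_0\|_1\le4\int p(c|y)\,\mathrm{TV}(\tilde p_c,q_c)\,dc.$$

Averaging over $y$ and using Lemma 5,

$$\mathbb E\|\nu-p(\cdot|y)\|_1\le C\big(\varepsilon+R^2\delta(8Rr)\big).$$

The total mass of $\nu$ is $\hat Z/Z$, and $\hat P$ is its normalisation. Both errors in the theorem are therefore at most $\|\nu-p(\cdot|y)\|_1$.

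In class (B), Lemma 1 makes $R^2\delta(8Rr)\le\varepsilon$ for all small enough $r$. In class (A) we have $R^2\le C\lambda$ and $\log(e/r)\le C\lambda$. Lemma 1, or the trivial bound $\delta(h)\le2h$ if $h>1/2$, then gives

$$R^2\delta(8Rr)\le C\lambda^{7/2}r\log\rho\le C\varepsilon.\qquad∎$$

### 4.5. The lower bound

*Proof of Theorem 2.* We use a random model. Take the $T=(2b+1)^d$ real orthonormal trigonometric polynomials on $[0,1]^d$ of degree at most $b$ in each variable. Divide them by $\sqrt T$ and collect them in a vector $e(\vartheta)$. Then $|e|=1$ and $\int ee^T=I/T$. Put

$$s(\vartheta)=\sqrt\rho\,\Gamma e(\vartheta),\qquad b=\Big\lfloor\frac{\log\rho}{32\pi d}\Big\rfloor,$$

where $\Gamma$ is an $N\times T$ matrix of independent standard normal entries. On the complex set of class (A), $|e|\le\exp(8\pi db)\le\rho^{1/4}$. With probability tending to 1 we have $\|\Gamma\|\le2\sqrt{NT}$. The model is then in class (A), and its Lipschitz constant on $\Theta$ is at most $\sqrt\rho\,L_0$, where $L_0\ge1$ is polylogarithmic in $\rho$. Below, distances from $\vartheta^*$ are taken in the maximum norm on the torus.

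*The posterior locates the source.* For large $b$, any $\vartheta$ at distance at least $1/16$ from $\vartheta^*$ has $e(\vartheta)\cdot e(\vartheta^*)\le1/2$, because this product is a normalised Dirichlet kernel. The components of $s(\vartheta)-s(\vartheta^*)$ are then independent normal variables of variance at least $\rho$.

Cover this set of $\vartheta$ by a net of $O(a^{-d})$ of its points, with Euclidean spacing $a=\rho^{-1/4}$. The probability that $|s(\vartheta)-s(\vartheta^*)|\le2\sqrt\rho L_0a$ at some net point is $O(a^{-d}(L_0a)^{d+1})$, which tends to zero. So, with probability tending to 1, $|s(\vartheta)-s(\vartheta^*)|\ge\rho^{1/4}$ on the whole set.

The least-squares estimate $\hat\vartheta$ satisfies $|s(\hat\vartheta)-s(\vartheta^*)|\le2|n|$. It is therefore within $1/16$ of $\vartheta^*$ with probability tending to 1. A posterior draw has the same joint distribution with $(s,y)$ as $\vartheta^*$ does. Hence it lies within $1/8$ of $\vartheta^*$ with probability tending to 1.

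*The algorithm does not.* Introduce a reference distribution under which $y\sim\mathcal N(0,(1+\rho)I)$ is independent of $(\Gamma,\vartheta^*)$. The algorithm's record consists of $y$, its random numbers and the results of its evaluations. These results reveal $\Gamma$ on a subspace $S\subset\mathbb R^T$ whose dimension is at most $d+1$ times the number of evaluations.

Under the reference distribution, and given the record, $\vartheta^*$ is uniform and $\Gamma$ is still standard normal on $S^\perp$. Integrating out this unseen part, the true distribution of $\vartheta^*$ and the record has the following density relative to the reference one:

$$\frac{\mathcal N\big(y;\ \sqrt\rho\,\mu,\ (1+\rho(1-v))I\big)}{\mathcal N\big(y;\ 0,\ (1+\rho)I\big)},\qquad\mu=\Gamma P_Se(\vartheta^*),\qquad v=|P_Se(\vartheta^*)|^2.$$

Here $P_S$ is the projection onto $S$. Under the reference distribution, $\mathbb Ev=\mathbb E\dim S/T$. Subtracting the unseen part from $\mathbb E\sum\Gamma_{ij}^2=NT$ also gives $\mathbb E|\mu|^2=N\,\mathbb E\dim S/T$.

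As $c_d\to0$, the density ratio therefore tends to 1 in probability, uniformly in the algorithm and in large $\rho$. For small enough $c_d$ the two distributions are within $1/8$ in total variation. Under the reference distribution the output is within $1/8$ of $\vartheta^*$ with probability at most $4^{-d}\le1/4$. Under the true distribution this probability is thus at most $3/8$.

Given $(s,y)$, both the output and a posterior draw are independent of $\vartheta^*$. The total variation error, averaged over $\Gamma$ and $y$, is therefore at least $5/8-o(1)$. Models outside class (A) have probability $o(1)$, so some model inside it has expected error at least $1/2$. ∎

## 5. Conclusions

We have shown that the blind inspiral problem of [1] can be solved with a proven error bound at a cost polylogarithmic in the SNR. The bound accounts for all modes and for curved or exact degeneracies. It rests on the fact that the minors of an analytic Jacobian vary slowly, in relative terms, around most sources, however different the singular values may be. The dependence on $\rho$ is optimal over class (A) up to a factor $(\log\rho)^{3+o(1)}$. The proofs apply equally to waveforms with spins or higher harmonics that lie in either class, with $d$ increased where necessary.

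The result has limitations. The error bound is an average over the prior and the noise; for an arbitrary single data set we have proved exact weights, but no rate. We assume Gaussian noise of known spectrum and count operations in exact arithmetic. The number of starts contains the factor $V\varepsilon^{-2}r^{-9}$, which is far too large for the stated tuning to be used directly, and the constant $r_0$ in class (B) is not explicit.

The weights remain exact for any $r$. With $V^+$ replaced by the reciprocal proposal density, they also remain exact for centres drawn from any positive density on $\Theta^+$. A natural next step is therefore to take the centres from a search pipeline or a neural proposal [3, 5, 6], and to test the method on LISA challenge data.
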